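\documentclass[12pt,reqno]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fh}{\mathfrak h}
\newcommand{\U}{\mathrm U}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Characterization of K\"ahler manifolds among Hamiltonian torus actions of complexity one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a compact Hamiltonian torus manifold of complexity one carries an invariant compatible complex structure if and only if its Karshon--Tolman painting is trivial. This answers a question of Charton, Kessler and Tolman in every dimension and genus. The manifold need not be tall, so actions in general position are covered. In particular, every K\"ahler action in general position in dimension $2n\geq 10$ is the restriction of a toric $T^n$-action on the same symplectic manifold.
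\end{abstract}

\section{Introduction}
In \cite{MP06}, Masuda and Panov determined the cohomology of equivariantly formal torus manifolds. Ayzenberg and Masuda (\cite{AM23}) went one step down in symmetry, to actions of $T^{n-1}$ on $2n$-manifolds with weights in general position. Wardenski (\cite{War24}) compared the two classes: for $2n\geq 10$, a locally standard, $\Z$-equivariantly formal action in general position has the GKM graph and the equivariant cohomology of a torus manifold with restricted action. Goertsches and Solomadin (\cite{GS25}) extended the graph of every GKM$_4$ action that is Hamiltonian or of complexity one. These results concern graphs and cohomology. They do not tell whether the action itself extends, as Masuda asked (see \cite[Problem 1]{GS25}), or how much of the geometry of a toric manifold survives the loss of one circle.

For Hamiltonian actions, the central piece of that geometry is the K\"ahler structure. Toric manifolds have an invariant one (\cite{Del88}), and so do circle actions in dimension four (\cite{Kar99}), but Tolman (\cite{Tol98}) found a six-manifold in general position that does not. Karshon and Tolman (\cite{KT01,KT03,KT14}) later classified the complexity one spaces that are \emph{tall}, meaning that no reduced space is a point. Their finest invariant is the \emph{painting}, a homotopy class of maps from the set of exceptional orbits to a surface. It is called \emph{trivial} if it contains a locally constant map. Charton, Kessler and Tolman showed that K\"ahler spaces have trivial paintings and asked for the converse (\cite[Question 1.5]{CKT}, see also \cite{Liu26a}). The converse holds for monotone tall spaces (\cite{CSS23}), and Liu (\cite{Liu26a}) took a first step towards the general tall case. Actions in general position, however, are never tall.

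Our goal is to settle the question for all compact spaces of complexity one. We begin with the sufficient condition, which is the main result.

\begin{theorem}\label{main}
Let $(M,\omega)$ be a compact connected symplectic manifold of dimension $2n$ with an effective Hamiltonian action of $T=T^{n-1}$. If its painting is trivial, then $M$ carries a $T$-invariant complex structure compatible with $\omega$.
\end{theorem}

We call $M$ \emph{K\"ahler} if it has such a complex structure. The necessary condition is the one of \cite{CKT}; we include a short proof that covers all the spaces considered here.

\begin{theorem}\label{nec}
If $M$ as above is K\"ahler, then its painting is trivial.
\end{theorem}

Together these give a positive answer to Masuda's question for K\"ahler actions of complexity one.

\begin{theorem}\label{toric}
Let $M$ as above be GKM$_4$, for instance in general position with $2n\geq 10$. Then $M$ is K\"ahler if and only if the action extends to an effective Hamiltonian action of $T^n$ on $(M,\omega)$.
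\end{theorem}

In the setting of Tolman's example, the criterion can often be read off from a planar picture.

\begin{theorem}\label{six}
Let $M$ as above be six-dimensional and in general position, with connected stabilizers. Assume that no segment is covered by three edges of the moment graph. Remove from the graph all points over the boundary of the moment polygon. Then $M$ is K\"ahler if and only if the moment map is injective on every connected component of what remains.
\end{theorem}

After the preliminaries, Section~\ref{graphs} collects what we need about moment graphs. For spaces that are not tall, we must know that the tall part determines the whole space. Such a statement belongs to the programme of Karshon and Tolman (cf.\ \cite[Section 1]{KT20}) but is not contained in the papers quoted, so we prove it in Sections~\ref{local} and~\ref{glob}.

In Section~\ref{suff} we build a K\"ahler manifold from any locally constant painting and deduce Theorem~\ref{main}. The construction is modeled on the divisorial polytopes of Ilten and S\"u\ss\ (\cite{IS11}) and the trinomial Cox rings of Hausen and S\"u\ss\ (\cite{HS10}). Toric models for injective pieces of the skeleton appear in \cite{LPT,Liu26a}. We put all these pieces into one toric variety and pull it back along a multivalued curve with unitary monodromy. This yields a K\"ahler form with the prescribed real periods in any genus. Theorem~\ref{nec} is proven in Section~\ref{necsec}, and Theorems~\ref{toric} and~\ref{six} in Section~\ref{appl}.

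\section{Preliminaries}
\subsection{Complexity one spaces and paintings}
Let $T$ be a torus of dimension $n-1\geq1$ with lattice $\Lambda\subset\ft$. We identify $S^1$ with $\R/\Z$. An affine function on $\ft^*$ is \emph{integral} if its linear part lies in $\Lambda$; the constant term may be any real number.

A \emph{complexity one space} is a compact connected symplectic $2n$-manifold $M$ with an effective $T$-action and a moment map $\Phi$. An \emph{isomorphism} is an equivariant symplectomorphism preserving moment maps. For $p$ in the polytope $\Delta=\Phi(M)$, the reduced space $\Phi^{-1}(p)/T$ is a point or a closed oriented surface, and $p$ is called \emph{short} or \emph{tall} accordingly. The set $\Delta^s$ of short points is a union of faces. The set $\Delta^t$ of tall points is the intersection of $\Delta$ with a convex open set (\cite[Section 2]{KT20}). So the \emph{tall part} $M^t=\Phi^{-1}(\Delta^t)$ falls under the theory of \cite{KT03,KT14}. The Duistermaat--Heckman function $\rho$ is continuous on $\Delta$, equals the area of the reduced space at regular values, and vanishes exactly on $\Delta^s$.

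\begin{definition}
An orbit in $M^t$ is \emph{exceptional} if all nearby orbits in its moment fiber have strictly smaller stabilizer. The \emph{skeleton} $S\subset M^t/T$ is the set of exceptional orbits, labeled by their isotropy representations and equipped with the map $\Phi$.

A \emph{painting} is a continuous map $f$ from $S$ to a closed oriented surface $\Sigma$ such that $(\Phi,f)$ is injective. Two paintings are \emph{equivalent} if they become homotopic through paintings after an isomorphism of the skeleta and an orientation preserving homeomorphism of the surfaces. A painting is \emph{trivial} if it is equivalent to a locally constant one.
\end{definition}

\begin{theorem}[{\cite[Proposition 2.2, Theorem 1]{KT03}, as stated in \cite[Section 1]{KT14}}]\label{KT}
There is a homeomorphism $(\Phi,f)\colon M^t/T\to\Delta^t\times\Sigma$ preserving the orientation of the fibers, and the equivalence class of $f|_S$ does not depend on its choice. Two complexity one spaces with the same function $\rho$, the same genus and equivalent paintings have isomorphic tall parts.
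\end{theorem}
Here the \emph{genus} of $M$ is that of $\Sigma$, and the \emph{painting of $M$} is the class of $f|_S$.

\subsection{Local models}\label{models}
By the local normal form, every orbit has a neighborhood isomorphic to a neighborhood of the central orbit $\{\nu=0,z=0\}$ in a \emph{model}
\[
Y=T\times_H(\fh^0\times\C^{h+1}),\qquad \Phi[t,\nu,z]=a+\nu+\sum_i x_i\eta_i,\qquad x_i=\pi|z_i|^2 .
\]
The stabilizer $H$ has dimension $h$ and sits in $T^{h+1}$ as the kernel of a character $\xi\in\Z^{h+1}\setminus\{0\}$. The $\eta_i\in\fh^*\subset\ft^*$ are its weights, and $\sum\xi_i\eta_i=0$ is the only linear relation among them. Let $I$, $J$, $K$ be the sets of indices where $\xi$ is positive, negative, zero. We write $T^A$ for the coordinate subtorus of an index set $A$.

The torus $\hat T=T\times_HT^{h+1}$ makes $Y$ toric, and $\xi$ induces a character $\chi$ of $\hat T$ with kernel $T$. The generators $v_i$ of the coordinate circles are part of a basis of the lattice of $\hat T$. Choose a lattice vector $v$ with $\chi(v)=1$ and write $v_i=w_i+\xi_iv$ with $w_i\in\Lambda$. If $-\lambda$ is the Hamiltonian of $v$ that vanishes on the central orbit, then
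\[
x_i=\langle\Phi-a,w_i\rangle-\xi_i\lambda .
\]
Thus $(\Phi,\lambda)$ identifies $Y/\hat T$ with the cone
\begin{equation}\label{cone}
-g_\infty(p)\leq\lambda\leq g_0(p),\qquad \langle p-a,w_k\rangle\geq0\quad(k\in K),
\end{equation}
where
\[
g_0(p)=\min_{i\in I}\frac{\langle p-a,w_i\rangle}{\xi_i},\qquad g_\infty(p)=\min_{j\in J}\frac{\langle p-a,w_j\rangle}{|\xi_j|}.
\]
This cone determines $Y$. Each affine function in these minima is the minimal one on open subsets of $\Phi(Y)$ arbitrarily close to $a$. Its slope has denominator $|\xi_i|$, because $v_i$ is primitive. Changing $v$ adds an integral affine function to $g_0$ and subtracts it from $g_\infty$.

\begin{remark}\label{polar}
An orbit on which exactly the $z_i$ with $i\in A$ vanish has stabilizer $H\cap T^A$. If $\xi|_A=0$, it is tall and not exceptional. Otherwise, polar coordinates in the other variables identify $\{z_i\neq0\text{ for }i\notin A\}$ with an open subset of the model with character $\xi|_A$. The identification is $\hat T$-equivariant and preserves $\Phi$.
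\end{remark}

Let $P=\prod z_i^{\xi_i}$. On a moment fiber, $x$ moves along a line with direction $\xi$, and $|P|$ is strictly increasing. There are two cases.

\emph{Tall models.} If one of $I,J$ is empty, we take $J=\emptyset$. Then $(\Phi,P)$ is a homeomorphism $Y/T\to\Phi(Y)\times\C$. We call $g_0$ the \emph{roof} of the central orbit. It is determined by the isotropy representation up to an integral affine function. The central orbit is exceptional if and only if $\sum\xi_i\geq2$, that is, if and only if its roof is not integral affine. All exceptional orbits lie in $\{P=0\}$. Every orbit in $\{P=0\}$ has roof $g_0$ near its moment value. By \cite[Section 1]{KT14}, the function $\rho$ of a complexity one space is compatible with the skeleton:
\begin{equation}\label{DH}
\text{near }b\in\Delta^t,\quad \rho-\sum_{s\in S,\ \Phi(s)=b}(\text{roof of }s)\quad\text{is integral affine.}
\end{equation}

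\emph{Short models.} If $I$ and $J$ are both nonempty, then $\Phi$ is proper and $\Phi^{-1}(a)$ is the central orbit. So $Y$ describes $M$ over a whole neighborhood of $a$. By \eqref{cone} we have $\rho=g_0+g_\infty$ there. The facets through $a$ that contain tall points have the primitive normals $w_k$, $k\in K$. The tall part $Y^t$ is the set where $P\in\CP^1$ is defined, and $(\Phi,P)$ is a homeomorphism $Y^t/T\to\Phi(Y^t)\times\CP^1$. It is a diffeomorphism on the free orbits. In particular, a space that is not tall has genus zero. The skeleton of $Y$ is the disjoint union of $S_0\subset\{P=0\}$ and $S_\infty\subset\{P=\infty\}$, with roofs $g_0$ and $g_\infty$.

For small $c>0$, let $x^0$ have entries $c|\xi_j|$ on $J$ and zero elsewhere, and put $x^\infty=x^0+c\xi$. With $\nu=0$, these define two orbits $O_0$ and $O_\infty$, the \emph{poles}, which lie over the same tall point $b$. The straight segment in the coordinates $(\nu,x)$ from an orbit of $S_0$ to $O_0$ stays in $S_0$. Hence, over a convex neighborhood of $a$, the set $S_0$ is empty, or connected and containing $O_0$. The same holds for $S_\infty$ and $O_\infty$.

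These descriptions also show that the skeleton of a complexity one space is locally connected and has finitely many components.

\begin{lemma}\label{roof}
Let $C$ be a convex open subset of $\Delta^t$. Let $S'$ be an open and closed subset of the skeleton over $C$ on which $\Phi$ is injective. Then there is a function $g_{S'}$ on $C$, unique up to an integral affine function, with the following property. Near each $b\in C$, it differs by an integral affine function from the roof of the orbit of $S'$ over $b$, or from zero if there is no such orbit.
\end{lemma}
\begin{proof}
By properness of $\Phi$, the orbits of $S'$ over points near $b$ are exactly the exceptional orbits in the model of the one over $b$. There are none if $S'$ misses the fiber over $b$. So the prescribed germs differ locally by integral affine functions. They patch because $C$ is simply connected.
\end{proof}

\begin{lemma}\label{samemodel}
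Two short models centered at $a$ are isomorphic if, over a convex neighborhood of $a$, they have the same image, the same $\rho$ and isomorphic skeleta.
\end{lemma}
\begin{proof}
An isomorphism of skeleta matches their components. After possibly replacing $\xi'$ by $-\xi'$, it sends $S_0$ to $S_0'$ and $S_\infty$ to $S_\infty'$. By Lemma~\ref{roof}, the functions $g_0'-g_0$ and $g_\infty'-g_\infty$ are integral affine. Their sum is $\rho'-\rho=0$, so both vanish for a suitable choice of $v'$. The $w_k$ are determined by the image and $\rho$. Hence the cones \eqref{cone} agree.
\end{proof}

\subsection{$\Phi$-diffeomorphisms}
As in \cite{KT01}, we pass through a more flexible class of maps. A \emph{$\Phi$-diffeomorphism} is an equivariant diffeomorphism that preserves $\Phi$ and the orientation. A \emph{family} of maps is always jointly smooth and parametrized by a compact manifold $Q$, possibly with boundary. A homotopy is a family over $Q\times[0,1]$. We drop the parameter from the notation.

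\begin{remark}\label{cutoff}
Let $F^s$ be a homotopy of $\Phi$-diffeomorphisms, and let $\beta\colon\ft^*\to[0,1]$ be smooth. Then $y\mapsto F^{\beta(\Phi(y))}(y)$ is a $\Phi$-diffeomorphism homotopic to $F^0$. Indeed, it is bijective on each moment fiber. The kernel of its differential lies in $\ker d\Phi$, where the differential is that of some $F^s$. Scaling $\beta$ gives the homotopy.
\end{remark}

\section{Some statements about moment graphs}\label{graphs}
A complexity one space with isolated fixed points is \emph{GKM$_j$}, for $2\leq j\leq n-1$, if any $j$ weights at a fixed point are linearly independent. \emph{General position} is the case $j=n-1$. The \emph{moment graph} $\Gamma$ of a GKM$_2$ space has the fixed points as vertices and the invariant two-spheres as edges. It records the moment values of the vertices and the weights $\alpha(e)$ of the oriented edges.

\begin{lemma}\label{graphskel}
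A GKM$_2$ complexity one space has genus zero, and its moment graph determines $\rho$ and the skeleton.
\end{lemma}
\begin{proof}
The fiber over a vertex of $\Delta$ is a fixed point, so $M$ is not tall. The localization formula (\cite{GLS96}) computes $\rho$ from the weights and moment values at the fixed points.

Let $H\subset T$ be a closed subgroup. Each component of $M^H$ is a compact Hamiltonian manifold, so its graph is nonempty and connected. These graphs are the components of the subgraph of $\Gamma$ formed by all vertices and the edges whose weight is trivial on $H$. A component of $M^H$ is toric exactly if its weights at a vertex are linearly independent. In that case $\Phi$ identifies its orbit space with the convex hull of its vertices.

An orbit with stabilizer $H$ lies in a toric component of $M^H$ if and only if $H$ fixes no line in $\C^{h+1}$. This means that the orbit is short or exceptional. So $S$ is the part over $\{\rho>0\}$ of the union of the above polytopes. Faces of these polytopes are again of this kind, and the polytopes are glued according to the inclusions of subgraphs. The label on the interior of a polytope is read off from the weights at any of its vertices.
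\end{proof}

\begin{lemma}\label{polytope}
The moment graph of a GKM$_4$ complexity one space is that of a symplectic toric manifold with the action restricted to $T$.
\end{lemma}
\begin{proof}
By \cite{GS25}, the conjugates of the $2$-faces generate $\pi_1(\Gamma)$, and $\alpha$ lifts to a signed axial function $\hat\alpha$ of rank $n$ for the same connection. By the congruences along the edges, the lifted labels at all vertices are bases of one lattice. It maps onto the weight lattice of $T$, so it is the weight lattice of an $n$-torus $\hat T\supset T$.

Along an edge $e$, the moment value increases by $\ell(e)\alpha(e)$ with $\ell(e)>0$. The lifted labels of a $2$-face span a plane that projects injectively to $\ft^*$. So the sum of the $\ell(e)\hat\alpha(e)$ around each $2$-face is zero. Therefore $\Phi$ lifts to a function $\hat\Phi$ on the vertices with these increments.

For generic $\zeta\in\hat\ft$, count the vertices at which $\zeta$ is positive on all lifted labels. This number is independent of $\zeta$ (\cite[Section 1.3]{GZ01}). It equals $b_0(M)=1$, as we see by taking $\zeta\in\ft$. Now fix a vertex $u$, and let $\zeta$ be generic and positive on its lifted labels. Then $u$ is the only local minimum of $\langle\hat\Phi,\zeta\rangle$, hence the unique global one. It follows that $\hat\Phi$ is injective, and that its image lies in the cone at $\hat\Phi(u)$ spanned by these labels. The convex hull of the image is thus a Delzant polytope with edge graph $\Gamma$.
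\end{proof}

\section{Technical properties of short models}\label{local}
In this section all models are centered at $a=0$. We put $G(Y)=\hat T$, except when $\xi=e_i-e_j$, where we put $G(Y)=T\times_H(\U(2)\times T^{h-1})$. This group acts on $Y$ by $\Phi$-diffeomorphisms. If $Y$ is short, we choose $\zeta\in\fh$ positive on all $\eta_i$ and set
\[
Y_\eps=\Big\{|\nu|+\sum x_i\langle\eta_i,\zeta\rangle<\eps\Big\}.
\]
This is the preimage of a convex set and has bounded moment image.

\begin{lemma}\label{lin}
Let $Y$ be any model, with central orbit $O$. Let $F$ be a family of equivariant embeddings of a neighborhood of $O$ into $Y$ that preserve $O$, $\Phi$ and the orientation. After shrinking the neighborhood, $F$ is homotopic through such families to a family $\operatorname{lin}(F)$ in $G(Y)$. The map $\operatorname{lin}$ depends only on germs and is the identity on $G(Y)$.

If $Y$ is short and $F$ consists of $\Phi$-diffeomorphisms of $Y_\eps$, then so does the homotopy.
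\end{lemma}
\begin{proof}
Near $O$, and locally in the parameter, we can write $F[1,\nu,z]=[\tau(\nu,z),\nu,\psi(\nu,z)]$ with $\psi(0,0)=0$. Conjugating with the scaling $(\nu,z)\mapsto(s^2\nu,sz)$ gives
\[
F^s[1,\nu,z]=[\tau(s^2\nu,sz),\ \nu,\ s^{-1}\psi(s^2\nu,sz)].
\]
This is smooth up to $s=0$, and $F^0$ lies in $T\times_HL$. Here $L$ is the group of real linear automorphisms of $\C^{h+1}$ that commute with $H$ and preserve $\sum x_i\eta_i$ and the orientation.

The characters of $H$ on the coordinate lines are the classes of the $e_i$ modulo $\xi$. Hence $L=T^{h+1}$, with the following exceptions, up to the sign of $\xi$:
\begin{itemize}
\item if $\xi=me_i$, the $i$-th circle is replaced by $\mathrm{GL}_2^+(\R)$ for $m\leq2$ and by $\C^*$ for $m\geq3$;
\item if $\xi=e_i+e_j$, two circles are replaced by $\U(1,1)$;
\item if $\xi=e_i-e_j$, two circles are replaced by $\U(2)$.
\end{itemize}
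In each case the polar decomposition retracts $T\times_HL$ smoothly onto $G(Y)$. Both deformations preserve $\Phi$, which gives the last claim.
\end{proof}

The next theorem says that removing the short orbits creates no new symmetries up to homotopy.

\begin{theorem}\label{aut}
Let $Y$ be short and $G=G(Y)$.
\begin{enumerate}
\item Every family of $\Phi$-diffeomorphisms of $Y_\eps$ is homotopic to a family in $G$.
\item Every family of $\Phi$-diffeomorphisms of $Y_\eps^t$ is homotopic to a family in $G$.
\item There is a map $r$ from the $\Phi$-diffeomorphisms of $Y^t_\eps$ to $G$ that is the identity on $G$ and sends families to families.
\end{enumerate}
\end{theorem}
\begin{proof}
The first point is Lemma~\ref{lin}. Let $F$ be a family on $Y^t_\eps$.

\emph{Step 1: reduction to $K=\emptyset$.} We have $T^K\subset H$. Extending the characters $z_k$, $k\in K$, from $H$ to $T$ gives splittings $T=T'\times T^K$, $Y=Y'\times\C^K$ and $G=G(Y')\times T^K$. Write $F=(F_1,F_2)$ accordingly. As $F$ preserves each $|z_k|$, the homotopy
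\[
(y,z)\mapsto\big(F_1(y,sz),\,s^{-1}F_2(y,sz)\big)
\]
is smooth up to $s=0$. It ends at $(y,z)\mapsto(F_1(y,0),u(y)z)$, where $u$ is an invariant map to $T^K$. The orbit space of the tall part of $Y'_\eps$ is the product of a convex set and $S^2$, so it is simply connected. Thus $u$ can be deformed to its value at a base point $y_0$. This reduces point 2 to $Y'$. For point 3 we set $r(F)=(r(F_1(\cdot,0)),u(y_0))$.

From now on $K=\emptyset$. Then $\Phi(Y^t_\eps)$ is open, and an orbit in $Y^t$ is exceptional exactly if it is not free. Choose the poles in $Y_\eps$, over the point $b$.

\emph{Step 2: the map $r$.} The stabilizers $H\cap T^I$ and $H\cap T^J$ of the poles intersect trivially, and all other orbits over $b$ are free. So $F$ preserves each exceptional pole. If there is one, we may assume that $O_0$ is exceptional. We then put $r(F)=\operatorname{lin}(F)\in\hat T=G$, computed in the chart at $O_0$ given by Remark~\ref{polar}.

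Otherwise $\xi=(1,-1)$, and $G$ is an extension of $\mathrm{SO}(3)$ by $T$. It acts simply transitively on the pairs consisting of a point of $\Phi^{-1}(b)$ and a tangent ray of $\CP^1$ at its image. Fix such a pair with its point in $O_0$, and let $r(F)\in G$ move it as $F$ does. This proves point 3. In this second case we replace $F$ by $r(F)^{-1}F$. So from now on $F(O_0)=O_0$.

\emph{Step 3: shrinking to one fiber.} Where all $z_j$, $j\in J$, are nonzero, the equations $\dot\nu=-\nu$ and $\dot x=x^0-x$ define a smooth $\hat T$-invariant vector field that is radial in each $z_i$. Using $x^\infty$, we get such a field where all $z_i$, $i\in I$, are nonzero. Both project under $\Phi$ to the field $b-p$. Patch them with a $\hat T$-invariant partition of unity.

By properness and convexity, the flow $\delta_t$ exists on $Y^t_\eps$ for all $t\geq0$. It maps $Y_\eps^t$ onto the full preimage of a set that shrinks to $b$, and it commutes with $\hat T$. Now $F$ is homotopic to $\delta_t^{-1}F\delta_t$. So it suffices to deform $F$ into $\hat T$ over an arbitrarily small ball $B$ around $b$.

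\emph{Step 4: straightening near the poles.} Lemma~\ref{lin} gives a homotopy $F^s$ of germs at $O_0$ from $F$ to a family in $\hat T$. The time-dependent vector field generating $F^sF^{-1}$ is invariant, annihilates $\Phi$ and is tangent to $O_0$. Multiply it by an invariant function that equals one near $O_0$ and has small support, and integrate. This deforms $F$ to a family that agrees with a family in $\hat T$ near $O_0$. Multiplying by the inverse of the latter, we may assume that $F$ is the identity near $O_0$.

If $O_\infty$ is exceptional, we arrange in the same way that $F$ agrees with a family in $\hat T$ near $O_\infty$. After shrinking $B$, these statements hold for all small, respectively all large, values of $|P|$.

\emph{Step 5: the quotient.} For $p\in B$, the map $F$ induces a diffeomorphism $\bar F_p$ of $\CP^1$ that is the identity near $0$. If $O_\infty$ is not exceptional, we use that the compactly supported diffeomorphisms of an open disc form a weakly contractible group (\cite{Sma59}). It gives a smooth homotopy from the family $\bar F_p$ to the identity, supported away from $0$.

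If $O_\infty$ is exceptional, then $\bar F_p$ is a rotation near $\infty$. The branch of $\arg(\bar F_p(w)/w)$ on $\C^*$ that vanishes near $0$ has a constant value $2\pi\theta$ near $\infty$. The number $\theta$ is independent of $p$ and smooth in the parameter. Let $\beta$ be a smooth function equal to $0$ near $0$ and to $1$ near $\infty$. Composing $F$ with
\[
y\mapsto\exp\big(-s\,\theta\,\beta(|P(y)|)\,v\big)\cdot y,\qquad 0\leq s\leq1,
\]
we achieve $\theta=0$. Then $\bar F_p$ is a compactly supported diffeomorphism of an open annulus with twisting number zero. These form a weakly contractible group as well (\cite{ES70}). So we get a homotopy to the identity supported away from $0$ and $\infty$.

In both cases the homotopy is supported where the action is free, so we can lift it with a connection. Afterwards $F$ induces the identity on the orbit space, and near the exceptional orbits it is given by elements of $\ker\chi=T$. Hence $F(y)=u(y)\cdot y$ for a smooth invariant map $u$ to $T$. As $B\times\CP^1$ is simply connected, $u$ can be deformed to its value at a base point.
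\end{proof}

For a linear subspace $E\subset\fh^0$, translation in $\nu$ splits $Y$ as $E\times Z$, where $Z$ is defined by $\nu\perp E$. Put $Z_\eps=Z\cap Y_\eps$. Theorem~\ref{aut} holds for $Z_\eps$ as well: extend a family constantly along $E$, apply the theorem, and restrict to $Z$.

\begin{corollary}\label{rel}
Let $F$ be a family of $\Phi$-diffeomorphisms of $Z_\eps^t$ parametrized by a closed disc $D$. Assume that it extends to a family on $Z_\eps$ for parameters near $\partial D$. Then $F$ is homotopic, relative to a neighborhood of $\partial D$, to a family that extends to $Z_\eps$ for all parameters.
\end{corollary}
\begin{proof}
If $D$ is a point, this is point 2 of Theorem~\ref{aut}. Otherwise, by point 1, the restriction of $F$ to $\partial D$ is homotopic on $Z_\eps$ to a map $\partial D\to G$. This map is nullhomotopic as a family on $Z^t_\eps$, hence in $G$ by point 3. So there is a family $F'$ on $Z_\eps$, parametrized by $D$, that equals $F$ near $\partial D$.

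The family $F'^{-1}F$ is parametrized by the sphere $D/\partial D$ and is the identity near the base point. By point 2 it is homotopic to a family $\gamma$ in $G$. We make this homotopy stationary near the base point by dividing by its value there and reparametrizing. Then $F$ is homotopic to $F'\gamma$ as required.
\end{proof}

\section{Isomorphisms and tall parts}\label{glob}
\begin{theorem}\label{ext}
Complexity one spaces with isomorphic tall parts are isomorphic.
\end{theorem}
\begin{proof}
Let $F\colon M^t\to M'^t$ be an isomorphism. The two spaces have the same $\Delta$, $\rho$ and skeleton. By Lemma~\ref{samemodel}, each short point has a neighborhood over which both are isomorphic to the same model. Triangulate $\Delta^s$ linearly, so finely that every simplex lies in one of these neighborhoods.

We show by induction on $d$ that $F$ is homotopic, through $\Phi$-diffeomorphisms of the tall parts, to a map that extends as a $\Phi$-diffeomorphism over a neighborhood of the $d$-skeleton. Suppose that $F$ extends over a neighborhood $W$ of the $(d-1)$-skeleton, and let $\tau$ be a $d$-simplex. Choose a smooth closed $d$-disc $D$ in the interior of $\tau$ such that $W$ contains the complement of the interior of $D$ in $\tau$.

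The interior of $\tau$ lies in one open face of $\Delta$, so the same coordinates vanish on all orbits over it. By Remark~\ref{polar} and properness, both $M$ and $M'$ are identified over a neighborhood of $D$ with one short model $Y$, in such a way that $D\subset\fh^0$. Write $Y=E\times Z$, where $E$ is the direction of $\tau$. For small $\eps$, the moment image of $D\times Z_\eps$ meets no other simplex of dimension at most $d$. It is also disjoint from the corresponding sets of the other $d$-simplices, and it lies in $W$ near $\partial D$.

Since $F$ preserves $\Phi$, its restriction to $D\times Z^t_\eps$ is a family as in Corollary~\ref{rel}. Cut off the resulting homotopy as in Remark~\ref{cutoff}, by a function of the $Z$-component of $\Phi$ that equals one near zero and has small support. The new map extends over a neighborhood of $D$. It is unchanged near $\partial D$ and outside $D\times Z_\eps$. This completes the induction.

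We have obtained a $\Phi$-diffeomorphism $\tilde F\colon M\to M'$ whose tall part is joined to $F$ by a homotopy $F^s$. The form $\sigma=\tilde F^*\omega'-\omega$ is closed and basic. The vector field $V_s$ generating $F^s$ is invariant and annihilates $\Phi$, so $\iota_{V_s}\omega'$ is basic. Integrating $\frac{d}{ds}(F^s)^*\omega'=d(F^s)^*\iota_{V_s}\omega'$ shows that the class of $\sigma$ in $H^2(M/T;\R)$ vanishes on $M^t/T$.

Let $j\colon M^t/T\to M/T$ be the inclusion. Each short orbit has a basis of neighborhoods in $M/T$ whose tall parts are products of a convex set and $S^2$. Hence $j_*\R=\R$ and $R^1j_*\R=0$. By the Leray spectral sequence, $j^*$ is injective in degree two. So $[\sigma]=0$, and Lemma~\ref{moser} finishes the proof.
\end{proof}

\section{A sufficient criterion for the K\"ahler property}\label{suff}
\begin{theorem}\label{constr}
Let $M$ be a complexity one space and $\Sigma$ a compact Riemann surface of the same genus. Let $f\colon S\to\Sigma$ be any locally constant painting of the skeleton of $M$. Then there is a K\"ahler complexity one space $M'$ with the same function $\rho$, skeleton isomorphic to $S$, and painting $f$.

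If the genus is zero and $f$ has at most two values, then $M'$ can be taken to be toric.
\end{theorem}
\begin{proof}
\emph{Step 1: a curve in projective space.} Choose distinct points $p_1,\dots,p_m\in\Sigma$, with $m\geq2$, that include all values of $f$. For $l\geq2$, let $\sigma_l$ be the meromorphic differential with purely imaginary periods whose only poles are simple ones at $p_l$ and $p_1$, with residues $1$ and $-1$. We enlarge the list of points so that it contains the zeros of $\sigma_2$. In genus zero there are no such zeros.

On the universal cover $\tilde\Sigma$, the functions $\varphi_l=\exp\int\sigma_l$ are meromorphic. Deck transformations multiply them by constants of modulus one. Consider
\[
\varphi=[1:\varphi_2:\dots:\varphi_m]\colon\tilde\Sigma\to\CP^{m-1}.
\]
This map meets the $l$-th coordinate hyperplane exactly over $p_l$, and does so transversally. Away from these points $d\varphi_2\neq0$. So $\varphi$ is an immersion. Let $\Theta=T^m/S^1$ act on $\CP^{m-1}$ by $t\cdot[y]=[t_1^{-1}y_1:\dots:t_m^{-1}y_m]$. Then $\varphi$ is equivariant for a homomorphism $\pi_1(\Sigma)\to\Theta$. In genus zero, $\varphi$ is an isomorphism onto a line.

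\emph{Step 2: concave functions.} Each set $S_l=f^{-1}(p_l)$ is open and closed in $S$, and $\Phi$ is injective on it. Let $g_l=g_{S_l}$ be the function on $\Delta^t$ given by Lemma~\ref{roof}. By \eqref{DH}, the difference $\rho-\sum g_l$ is integral affine. Adding it to $g_1$, we get
\begin{equation}\label{sum}
g_1+\dots+g_m=\rho .
\end{equation}

Let $a$ be a short point, with model $Y$. The painting $f$ is constant on the pieces $S_0$ and $S_\infty$ of the skeleton of $Y$. If both are nonempty, the two values differ, because the poles lie in one moment fiber. So there are indices $l_0\neq l_\infty$ such that, near $a$,
\begin{equation}\label{short}
g_{l_0}-g_0,\qquad g_{l_\infty}-g_\infty,\qquad g_l\ \ (l\neq l_0,l_\infty)
\end{equation}
are integral affine. By \eqref{sum}, these functions add up to zero.

Thus each $g_l$ extends to $\Delta$ and is locally a minimum of finitely many affine functions. It is therefore concave, and $g_l=\min_{i\in I_l}a_i$, where the $a_i$ are the distinct affine functions that agree with $g_l$ on some open set. By concavity, if $a_i(p)=g_l(p)$, then $a_i$ agrees with $g_l$ on open sets arbitrarily close to $p$. So the $a_i$ that are minimal at $p$ are exactly those given by the local model at $p$. Let $\xi_i$ be the denominator of the slope of $a_i$.

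\emph{Step 3: a toric variety.} Let $\tilde T=T\times\Theta$, so that $\tilde\ft^*=\{(p,\lambda)\in\ft^*\times\R^m:\sum\lambda_l=0\}$. On this space we put
\[
x_i=\xi_i\big(a_i(p)-\lambda_l\big)\qquad(i\in I_l).
\]
For each facet of $\Delta$ that contains tall points, let $x_k(p)$ be the primitive integral affine function that vanishes on it and is nonnegative on $\Delta$. Let $\tilde\Delta$ be the set where all these functions are nonnegative.

The projection of $\tilde\Delta$ to $\ft^*$ is the convex set given by $x_k\geq0$ and $\sum_l\min_{I_l}a_i\geq0$. It contains $\Delta$ and agrees with $\Delta$ near each point of $\Delta$. At tall points this follows from $\rho>0$, and at short points from \eqref{short} and \eqref{cone}. So the projection is $\Delta$. The fiber over $p$ is the simplex $\{\lambda_l\leq g_l(p)\}$, which is a point exactly if $p$ is short.

We apply Delzant's construction to these inequalities. Take one complex coordinate $z_i$ for each of them, and let $N$ be the kernel of the map from the coordinate torus onto $\tilde T$ given by the normals. Put
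\[
X=\big\{z:\ (\pi|z_i|^2)_i\in x(\tilde\Delta)\big\}/N .
\]
This is a compact $\tilde T$-space with orbit space $\tilde\Delta$, and we write $\Phi=p$ on it. It may be singular. But near any point where the normals of the vanishing $x_i$ are part of a lattice basis, $N$ acts freely. There $X$ is a K\"ahler manifold of complex dimension $n+m-2$ with moment map $(p,\lambda)$.

The monomials $\mu_l=\prod_{i\in I_l}z_i^{\xi_i}$ transform under $N$ by a common character, and their ratios are $T$-invariant. We have $\mu_l=0$ exactly if $\lambda_l=g_l(p)$. On the part $X^t$ over $\Delta^t$ they therefore define a $T$-invariant, $\Theta$-equivariant map $\mu=[\mu_1:\dots:\mu_m]$. We claim that
\begin{equation}\label{prod}
(\Phi,\mu)\colon X^t/T\to\Delta^t\times\CP^{m-1}\quad\text{is a homeomorphism.}
\end{equation}
For fixed $p$, the modulus $|\mu_l|$ increases strictly from $0$ to $\infty$ as a function of $g_l(p)-\lambda_l$, and these differences add up to $\rho(p)>0$. So each point $[|\mu_1|:\dots:|\mu_m|]$ occurs for exactly one $\lambda$. If $\mu_l(y)=0$, the stabilizer of $y$ contains a circle that projects onto the $l$-th circle of $\Theta$. Hence the stabilizer of $y$ projects onto that of $\mu(y)$. The map in \eqref{prod} is thus bijective. It is also continuous and proper, which proves the claim.

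\emph{Step 4: the tall part.} Let $\pi_1(\Sigma)$ act on $X$ through $\Theta$, and define
\[
M'^t=\big\{(y,q)\in X^t\times\tilde\Sigma:\ \mu(y)=\varphi(q)\big\}\big/\pi_1(\Sigma).
\]
Consider a point $(y,q)$ over $p$. At most one $\mu_l$ vanishes at $y$. If none does, then only functions $x_k$ vanish at $y$, and their normals are part of a basis of $\Lambda$.

Suppose $\mu_l(y)=0$. Then the normals of the vanishing $x_i$ and $x_k$ lie in the direct summand $\Lambda\oplus\Z e_l$ of the lattice of $\tilde T$. By Step 2, with $v=-e_l$ up to an element of $\Lambda$, they are the vectors $v_i$ of the tall model with roof $g_l$ at $p$. This is the model of the orbit of $S_l$ over $p$ if there is one, and a non-exceptional model otherwise. In all cases $X$ is smooth at $y$.

The image of $d\mu$ at $y$ contains the tangent space of the orbit of the complexified torus $\Theta_\C$ through $\mu(y)$. This orbit is open in $\CP^{m-1}$ or in a coordinate hyperplane. So $\mu$ and $\varphi$ are transverse, and the fiber product is a complex manifold of dimension $n$. Since $\varphi$ is an immersion, so is the projection of the fiber product to $X$. The K\"ahler form of $X$ thus pulls back to a K\"ahler form. It is invariant under $\pi_1(\Sigma)$, which acts through the compact torus $\Theta$, and so it descends to $M'^t$. The group $T$ acts effectively and holomorphically with moment map $\Phi$.

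By \eqref{prod}, we have $M'^t/T=\Delta^t\times\Sigma$. The normal space of the immersion is identified by $d\mu$ with that of $\varphi$, so it is a trivial representation of the stabilizer. Hence the isotropy representations are those of the models just described. The skeleton of $M'^t$ is therefore $(\Phi,f)(S)$, with the labels of $S$, and the projection to $\Sigma$ restricts to $f$ on it.

\emph{Step 5: the areas.} Let $p$ be a regular value in the interior of $\Delta$. On the reduced space $\Sigma$, the $\lambda_l$ are continuous functions, smooth away from the marked points, with $\lambda_l(p_l)=g_l(p)$. The flat form is $\frac1{2\pi}\sum dx_i\wedge d\arg z_i$. On the level set we have $dx_i=-\xi_i\,d\lambda_l$ and $dx_k=0$. Using $\sum\lambda_l=0$, we find that away from the marked points the reduced form is
\[
-\frac1{2\pi}\sum_{l=1}^m d\lambda_l\wedge d\arg\mu_l=-d\Big(\frac1{2\pi}\sum_{l=2}^m\lambda_l\operatorname{Im}\sigma_l\Big).
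\]
By Stokes' theorem, its integral is
\[
\sum_{l\geq2}\lambda_l(p_l)-\sum_{l\geq2}\lambda_l(p_1)=\sum_{l\geq1}\lambda_l(p_l)=\sum_{l\geq 1}g_l(p)=\rho(p).
\]
So $M'^t$ has the required function $\rho$, and its reduced spaces carry the orientation of $\Sigma$. If $M$ is tall, then $M'=M'^t$ is compact and we are done.

\emph{Step 6: the short part.} Otherwise $\Sigma=\CP^1$, and the image of $\varphi$ is the projectivization of a plane $\Pi\subset\C^m$. Define the compact set
\[
M'=\{[z]\in X:\ (\mu_1(z),\dots,\mu_m(z))\in\Pi\}.
\]
Over $\Delta^t$ it equals $M'^t$. Over a short point $a$, all $\mu_l$ vanish. So the fiber is one $\tilde T$-orbit whose stabilizer projects onto $\Theta$, that is, one $T$-orbit. We check smoothness at a point $y$ of this orbit.

Subtracting the functions \eqref{short} from the $\lambda_l$ is an integral affine change of coordinates on $\tilde\ft^*$. We may thus assume that these functions vanish near $a$. For each $l\neq l_0,l_\infty$, exactly one $x_{i(l)}$ with $i(l)\in I_l$ then vanishes at $y$, and it equals $-\lambda_l$. These $m-2$ normals span a direct summand of the lattice. Modulo this summand, the other normals at $y$ are the vectors $v_i$ of the short model at $a$. So all normals at $y$ are part of a basis, and $X$ is smooth at $y$.

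Since $p_{l_0}\neq p_{l_\infty}$, the subset $M'$ is given by equations
\[
\mu_l=c_l\,\mu_{l_0}+c_l'\,\mu_{l_\infty}\qquad(l\neq l_0,l_\infty)
\]
with constants $c_l,c_l'$. Near $y$, the left side is $z_{i(l)}$ times a unit, and the right side does not involve any of the coordinates $z_{i(l)}$. So the equations have independent differentials, and $M'$ is a complex submanifold of dimension $n$ near $y$. Thus $M'$ is a compact K\"ahler manifold. It is connected because $\Delta$ and the moment fibers are.

Finally, in genus zero with at most two values we can take $m=2$. Then $M'=X$ is toric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Theorem~\ref{constr} to a locally constant representative of the painting of $M$, with any complex structure on $\Sigma$ that induces its orientation. By Theorem~\ref{KT}, the spaces $M$ and $M'$ have isomorphic tall parts. By Theorem~\ref{ext}, they are isomorphic. Pull back the complex structure of $M'$.
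\end{proof}

\section{A necessary condition for the K\"ahler property}\label{necsec}
Let $M$ be K\"ahler, so that $T_\C$ acts holomorphically. We use the following facts from \cite[Sections 1 and 2]{Sja95}; see also \cite{HL94}. For $b\in\Delta$, let $M^{ss}(b)$ be the set of points whose $T_\C$-orbit closure meets $\Phi^{-1}(b)$. This set is open and $T_\C$-invariant. The reduced space $\Sigma_b=\Phi^{-1}(b)/T$ is a complex space, and there is an invariant holomorphic map $q_b\colon M^{ss}(b)\to\Sigma_b$ that extends the orbit map. Every invariant holomorphic map from $M^{ss}(b)$ to a complex manifold factors holomorphically through $q_b$. Near an orbit in $\Phi^{-1}(b)$, there is an equivariant holomorphic chart in $T_\C\times_{H_\C}\C^{h+1}$ in which $q_b$ is the affine quotient map of $\C^{h+1}$ by $H_\C$.

\begin{proof}[Proof of Theorem~\ref{nec}]
Let $b$ be tall. In each of these charts the invariant polynomials are generated by $P$. So $\Sigma_b$ is a compact Riemann surface, and $q_b$ is given locally by $P$. The exceptional orbits in the chart lie in $\{P=0\}$. Hence $q_b$ is locally constant on the skeleton over a neighborhood of $b$.

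For $b'\in\Delta^t$ near $b$, we have $\Phi^{-1}(b')\subset M^{ss}(b)$, and therefore $M^{ss}(b')\subset M^{ss}(b)$. So $q_b=c\circ q_{b'}$ on $M^{ss}(b')$, with a holomorphic map $c\colon\Sigma_{b'}\to\Sigma_b$. Under the product decomposition of Theorem~\ref{KT}, moving $b'$ to $b$ deforms $c$ to the identity. Thus $c$ has degree one and is biholomorphic.

Fix one of these surfaces, $\Sigma$. We have just seen that the sets of biholomorphisms $\Sigma_b\to\Sigma$ form a local system on the convex set $\Delta^t$. A global section defines a continuous map $f\colon M^t/T\to\Sigma$, which over a neighborhood of each $b$ is $q_b$ followed by a biholomorphism. The map $(\Phi,f)$ is a proper continuous bijection onto $\Delta^t\times\Sigma$. So $f|_S$ represents the painting of $M$, and it is locally constant.
\end{proof}

\section{Toric extensions and manifolds in general position}\label{appl}
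\begin{corollary}\label{real}
Let $M$ be a complexity one space. There is a K\"ahler space with the same genus, function $\rho$ and skeleton if and only if $\Phi$ is injective on each component of $S$. This K\"ahler space is unique up to isomorphism.
\end{corollary}
\begin{proof}
A locally constant painting exists exactly under the stated condition: give different values to different components. So the first claim follows from Theorems~\ref{nec} and~\ref{constr}.

If $S$ has $N$ components, the locally constant paintings form the complement of some diagonals in $\Sigma^N$, which is connected. So they are all equivalent. Uniqueness now follows from Theorems~\ref{nec}, \ref{KT} and~\ref{ext}.
\end{proof}

The next statement should be compared with \cite{LPT}, where it is decided which skeleta and functions $\rho$ come from toric manifolds. See also \cite{Liu26b} on toric extensions.

\begin{corollary}
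The action on a complexity one space extends to a toric action if and only if the genus is zero and the painting is equivalent to one with at most two values.
\end{corollary}
\begin{proof}
Sufficiency follows from Theorems~\ref{constr}, \ref{KT} and~\ref{ext}. Conversely, write the Delzant polytope of a toric extension as $\{-g_2(p)\leq\lambda\leq g_1(p),\ p\in\Delta\}$. Then $M$ is the space $X$ of Step 3 in Section~\ref{suff}, with $m=2$. By \eqref{prod} the genus is zero and the painting is given by $\mu$. On the exceptional orbits, $\mu$ takes only the values $[1:0]$ and $[0:1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{toric}]
Toric manifolds are K\"ahler. Conversely, let $M$ be K\"ahler, and let $M_0$ be the toric manifold of Lemma~\ref{polytope}. By Lemma~\ref{graphskel}, the two spaces have the same genus, function $\rho$ and skeleton. By Corollary~\ref{real} they are isomorphic.
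\end{proof}

\begin{proof}[Proof of Theorem~\ref{six}]
The genus is zero. No two weights at a fixed point are parallel, so all boundary points of $\Delta$ are short. As the stabilizers are connected, the graph described in the theorem is $S$. By Theorems~\ref{main} and~\ref{nec}, it suffices to show that any two paintings $f_0,f_1\colon S\to S^2$ are homotopic through paintings.

Choose a finite set $V\subset\Delta^t$ containing the images of the vertices of $S$, such that $\Phi(S)\setminus V$ is a disjoint union of open segments, each covered by one or two sheets of $S$. For $b\in V$, an isotopy of $S^2$ carries the values of $f_0$ over $b$ to those of $f_1$. Applying it with a cutoff near $b$, we may assume that $f_0=f_1$ over $V$.

Over a segment, a painting is a path in $S^2$ or in the space of ordered pairs of distinct points of $S^2$. Two sheets have distinct limits over an endpoint in $V$, because the weights at a vertex are pairwise independent. So the path extends to such endpoints. Both spaces are simply connected. Hence the two paths are homotopic relative to their endpoints in $V$.
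\end{proof}

\section{Appendix}
\subsection{Moser's method in complexity one}
The following lemma is from \cite[Section 3]{KT01}. We recall the argument.

\begin{lemma}\label{moser}
Let $(M,\omega_0,\Phi)$ and $(M,\omega_1,\Phi)$ be complexity one spaces with the same action and orientation. If the basic form $\omega_1-\omega_0$ is trivial in $H^2(M/T;\R)$, then they are isomorphic.
\end{lemma}
\begin{proof}
All forms $\omega_s=(1-s)\omega_0+s\omega_1$ have moment map $\Phi$. At a point with stabilizer $H$, this fixes the pairing of the orbit directions with all tangent vectors. So the Pfaffian of $\omega_s$ is a fixed nonzero multiple of that of the induced form on the slice, that is, on $\ker d\Phi$ modulo the orbit directions.

Linearizing the moment map equation shows that $\omega_s$ is independent of $s$ on the nontrivial weight spaces of $\fh$ in the slice. These are orthogonal to the $\fh$-fixed part, which has real dimension at most two. Hence the Pfaffian is affine in $s$. It has the same sign at both ends, so every $\omega_s$ is symplectic.

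Basic forms compute the real cohomology of $M/T$. So $\omega_1-\omega_0=d\beta$ with $\beta$ basic. The vector field defined by $\iota_{V_s}\omega_s=-\beta$ is invariant and annihilates $\Phi$. Its time one flow is the required isomorphism.
\end{proof}

\end{document}
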